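# Degenerate Fano varieties with a given anticanonical divisor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix a deformation family of Fano manifolds $V$ of dimension $n\geq 3$. Consider the pairs $(X,S)$, where $X$ is a Gorenstein canonical degeneration of $V$ and $S\subset X$ is an anticanonical divisor with canonical singularities. We prove that the forgetful map $(X,S)\mapsto S$ is proper, and that all its non-empty fibres have pure dimension $h^{n-1,1}(V)$. For exactly nine of the seventeen families of Fano threefolds of Picard rank one, it is a projective bundle over the whole moduli stack of polarised $K3$ surfaces. For $V_{22}$ it is an isomorphism, as conjectured by Kaloghiros, Liu, Petracci and Zhao. We deduce that every $K3$ surface of genus $8$, $9$ or $10$ is a section of a distinguished degeneration of the Mukai variety.

## 1 – Introduction

The subject of this article is the forgetful map
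$$\varphi:\mathcal P\longrightarrow\mathcal K,\qquad (X,S)\longmapsto (S,-K_X|_S).$$
We work over $\mathbf C$, fix an integer $n\geq3$, and use the following notation:

- $\mathcal X$ is the moduli stack of normal projective $n$-folds $X$ with Gorenstein canonical singularities and $-K_X$ ample;
- $\mathcal P$ is the moduli stack of pairs $(X,S)$, with $X\in\mathcal X$ and $S\in|-K_X|$ normal with canonical singularities;
- $\mathcal K$ is the moduli stack of polarised Calabi–Yau varieties $(S,L)$ of dimension $n-1$. Thus $S$ has canonical singularities, $\omega_S\cong\mathcal O_S$, $H^i(\mathcal O_S)=0$ for $0<i<n-1$, and $L$ is the isomorphism class of an ample line bundle.

By a *family of Fano manifolds* we mean a connected component $\mathcal V$ of the locus of smooth varieties in $\mathcal X$, whose general member $V$ has a smooth anticanonical divisor (this is automatic if $n=3$). We let $\overline{\mathcal V}$ be its closure in $\mathcal X$, with the reduced structure, and $\mathcal P_{\mathcal V}\subset\mathcal P$ the preimage of $\overline{\mathcal V}$. We write $\varphi_{\mathcal V}$ for the restriction of $\varphi$ to $\mathcal P_{\mathcal V}$, and set $h=h^{n-1,1}(V)$.

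Suppose that $V$ is a threefold of Picard rank one, index $r$, and genus $g$, so that $(-K_V)^3=2g-2$. Then $\varphi_{\mathcal V}$ takes values in the stack $\mathcal K_{\mathcal V}$ of $K3$ surfaces with ADE singularities such that $L^2=2g-2$ and $L$ is $r$ times a primitive class. This stack is smooth and irreducible of dimension $19$. Beauville [Be] proved that on the locus of smooth pairs, $\varphi_{\mathcal V}$ is smooth and dominant, of relative dimension $h$.

Less is known about singular $X$. The case of $\mathbf P^3$ was worked out by Ascher, DeVleming and Liu [ADL], through wall crossing for K-moduli. For the prime Fano threefolds $V_{22}$ of genus $12$, the map $\varphi_{\mathcal V}$ is birational by work of Mukai, see [BKM]. Kaloghiros, Liu, Petracci and Zhao [KLPZ] extended Beauville's theorem to Gorenstein terminal weak Fano threefolds. They deduced that for $V_{22}$ the map $\varphi_{\mathcal V}$ is an open immersion on the locus where $X$ is K-semistable. They also constructed Fano threefolds containing the general members of seven Noether–Lefschetz divisors missed by that locus, and proposed the following.

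**(1.1) Conjecture** ([KLPZ, §§1.1 and 5])**.** *For the family $V_{22}$, the map $\varphi_{\mathcal V}$ is an isomorphism onto the moduli stack of polarised $K3$ surfaces of degree $22$.*

K-semistability provides strong bounds on the singularities of $X$, which are not available for arbitrary members of $\overline{\mathcal V}$. Our arguments use no classification of singularities, and our first result holds for all families in all dimensions $n\geq 3$.

**(1.2) Theorem.** *For every family $\mathcal V$ of Fano manifolds, the map $\varphi_{\mathcal V}:\mathcal P_{\mathcal V}\to\mathcal K$ is proper, and all its non-empty fibres have pure dimension $h^{n-1,1}(V)$.*

**(1.3) Theorem.** *Let $\mathcal V$ be one of the seventeen families of Fano threefolds of Picard rank one. Then $\varphi_{\mathcal V}:\mathcal P_{\mathcal V}\to\mathcal K_{\mathcal V}$ is surjective. It is an étale locally trivial $\mathbf P^h$-bundle if and only if $\mathcal V$ is one of the following nine families.*

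| $\mathcal V$ | $V_{14}$ | $V_{16}$ | $V_{18}$ | $V_{22}$ | cubic | $(2,2)\subset\mathbf P^5$ | quintic del Pezzo | quadric | $\mathbf P^3$ |
|---|---|---|---|---|---|---|---|---|---|
| $r$ | 1 | 1 | 1 | 1 | 2 | 2 | 2 | 3 | 4 |
| $g$ | 8 | 9 | 10 | 12 | 13 | 17 | 21 | 28 | 33 |
| $h$ | 5 | 3 | 2 | 0 | 5 | 2 | 0 | 0 | 0 |

*In particular Conjecture (1.1) holds.*

See [IP] for the classification and the invariants.

**(1.4) Corollary.** *For these nine families the stack $\overline{\mathcal V}$ is smooth.*

Thus the Kuranishi space of any $X\in\overline{\mathcal V}$ has exactly one irreducible component giving smoothings in $\mathcal V$, and this component is smooth. Nothing is claimed about its other components.

**(1.5) Properness and dimension** (Sections 3 and 4)**.** The extensions of the section ring of $(S,L)$ are parametrised by a weighted cone, as in the work of Pinkham [Pi] and Looijenga [Lo, Appendix]. Every point of this cone other than the vertex gives a member of $\mathcal P$, and properness follows. To bound the fibres, we show that the variation of $X$ with $S$ fixed is detected by classes of type $(n-1,1)$ on a resolution of $X$. We then compare these with the classes on a smoothing of $X$.

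**(1.6) Threefolds of Picard rank one** (Section 5)**.** The general fibre of $\varphi_{\mathcal V}$ is a linear space, because an extension of a general $S$ is determined by its ribbon, *i.e.*, by the first infinitesimal neighbourhood of $S$. This principle comes from the extension theory of canonical curves [Wa, CDS, CD]. It requires Clifford index greater than $2$, a condition which fails along divisors of $\mathcal K_{\mathcal V}$. We prove that, for the nine families, it holds over all of $\mathcal K_{\mathcal V}$ for the extensions that lie in $\overline{\mathcal V}$.

**(1.7) Mukai models** (Section 6)**.** For $g=8,9,10$, the general $K3$ surface of genus $g$ is a linear section of a homogeneous variety $M_g$ [Mu]. In Theorem (6.2) we show that every $K3$ surface of these genera, including the hyperelliptic and unigonal ones, is a section of a unique degeneration of $M_g$ having no cone over that surface as a section.

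## 2 – Preliminaries

**(2.1) Standard facts.** For a normal Gorenstein variety $X$ with a resolution $\pi:Y\to X$, canonical singularities, rational singularities, and the equality $\pi_*\omega_Y=\omega_X$ are equivalent [KM, §5.1]. If a Cartier divisor has rational singularities, then so does the ambient scheme along it, and having rational singularities is open in flat families [El].

Let $X\in\mathcal X$. By Kawamata–Viehweg vanishing and duality, $H^i(X,-kK_X)=0$ for $0<i<n$ and all $k$, and $H^n(\mathcal O_X)=0$. This has two consequences.

First, a resolution of $X$ has no non-zero holomorphic form of positive degree. In particular
$$X\text{ is not birational to }S\times\mathbf P^1\text{ for any }(S,L)\in\mathcal K.\tag{2.1.1}$$

Second, $\mathcal P$ is an open substack of a projective bundle over $\mathcal X$. Fano manifolds are unobstructed, so $\mathcal V$ is irreducible. Therefore $\mathcal P_{\mathcal V}$ is integral, it is smooth over $\overline{\mathcal V}$, and the smooth pairs are dense in it.

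Similarly, for $(S,L)\in\mathcal K$ one has $H^i(S,L^k)=0$ for $0<i<n-1$ and all $k$. Hence
$$R=\bigoplus_{k\geq0}H^0(S,L^k)$$
is a normal Gorenstein domain with $\omega_R\cong R$, and its formation commutes with base change in families.

**(2.2) Lemma.** *The ring $R$ has no non-zero derivation of negative degree. Its derivations of degree $0$ are the multiples of the Euler derivation.*

*Proof.* A resolution of $S$ has a non-zero holomorphic form of top degree, so $S$ is not uniruled.

A non-zero derivation of negative degree is locally nilpotent, and defines a non-trivial action of $\mathbf G_a$ on $\operatorname{Spec}R$. A general orbit is an affine line missing the vertex. It cannot lie in a fibre of the $\mathbf G_m$-bundle over $S$, so $S$ would be uniruled.

The derivations of degree $0$ form the Lie algebra of the group of graded automorphisms of $R$. Modulo scalars, this is a linear algebraic group acting faithfully on $S$, hence finite. $\square$

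## 3 – Extensions and properness

### 3.1 – The scheme of extensions

**(3.1) Definition.** Consider a family of members of $\mathcal K$ over an affine scheme $B=\operatorname{Spec}O$ of finite type, with polarisation given by a line bundle. Let $R$ be its section ring. An *extension* of $R$ over an $O$-algebra $\Lambda$ consists of a non-negatively graded $\Lambda$-algebra $A$, a non-zero-divisor $z\in A_1$, and a graded isomorphism $A/zA\cong R\otimes_O\Lambda$.

We need the following relative form of the construction in [Pi, Lo].

**(3.2) Proposition.** *Extensions have no non-trivial automorphisms. They are represented by a closed subscheme*
$$\mathbf E\subset N_1\oplus N_2\oplus\cdots\oplus N_d$$
*of a direct sum of vector bundles over $B$. Replacing $z$ by $\lambda^{-1}z$ defines an action of $\mathbf G_m$, which has weight $k$ on $N_k$. The zero section corresponds to the extension $R[z]$.*

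*Proof.* Write $R=P/(f_1,\dots,f_q)$, where $P=O[x_1,\dots,x_m]$, $\deg x_i=a_i>0$, and $\deg f_j=d_j$. Each $R_k$ is a projective $O$-module, so we may choose a graded $O$-linear splitting $R\subset P$. For $k\geq1$ consider the Jacobian map
$$J_k:\bigoplus_iR_{a_i-k}\longrightarrow\bigoplus_jR_{d_j-k},\qquad (p_i)\longmapsto\Big(\sum_ip_i\,\frac{\partial f_j}{\partial x_i}\Big)_j.$$
By (2.2) it is injective on every fibre, hence split injective. Let $N_k$ be a complement to its image. It is zero for $k>d=\max d_j$.

Let $A$ be an extension over $\Lambda$, and choose homogeneous lifts $\tilde x_i\in A$ of the generators. By induction on the degree, evaluation at $\tilde x$ gives a $\Lambda[z]$-linear bijection $R\otimes\Lambda[z]\to A$. So there are unique expansions
$$f_j(\tilde x)=\sum_{k\geq1}z^k\,e_{k,j}(\tilde x),\qquad e_{k,j}\in R_{d_j-k}\otimes\Lambda.$$
Set $e_k=(e_{k,j})_j$. Replacing $\tilde x_i$ by $\tilde x_i+z^kp_i$ leaves $e_l$ unchanged for $l<k$, and adds $J_k(p\bmod z)$ to $e_k$. By induction on $k$, there is exactly one choice of lifts for which $e_k\in N_k\otimes\Lambda$ for all $k$. In particular $A$ has no non-trivial automorphism.

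For any $\Lambda$-point $e$ of $\bigoplus N_k$, set
$$A_e=(P\otimes\Lambda)[z]\Big/\Big(f_j-\sum_kz^ke_{k,j}\Big)_{1\leq j\leq q}.\tag{3.2.1}$$
If $e$ comes from $A$, the surjection $A_e\to A$ is an isomorphism modulo $z$. Since $z$ is a non-zero-divisor in $A$, it is an isomorphism.

Conversely, for arbitrary $e$ the map $R\otimes\Lambda[z]\to A_e$ is surjective, and $A_e$ is an extension if and only if this map is injective. Over $\bigoplus N_k$, the map is in each degree a surjection from a finite projective module. It becomes injective after a base change if and only if its kernel maps to zero in the pull-back of that module. These closed conditions define $\mathbf E$. The last two assertions are clear from (3.2.1). $\square$

**(3.3) Ribbons.** Let $\mathbf E_S$ be the fibre of $\mathbf E$ over a point $(S,L)$. For $e\in\mathbf E_S$, the component $e_1$ describes $A_e/z^2$, and we call it the *ribbon* of the extension. If $e_1=0$ we say that the ribbon is *split*. In that case $A_e/z^2=R[z]/z^2$.

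The weight $k$ part of the tangent space to $\mathbf E_S$ at the origin consists of those $e_k\in N_k$ for which $f_j\mapsto e_{k,j}$ defines a $P$-linear map from the ideal $(f_1,\dots,f_q)$ to $R$. It is thus the usual space $T^1(R)_{-k}$ of first order deformations of weight $-k$.

### 3.2 – Extensions as Fano varieties

For $n=3$, the following dichotomy is close to results of Ishii [Is].

**(3.4) Proposition.** *Let $e\in\mathbf E_S$ and $X=\operatorname{Proj}A_e$. Then $X$ is normal and Gorenstein, and $S=\{z=0\}$ is an ample anticanonical divisor on it. Moreover:*

*(i) the group of automorphisms of $X$ which are the identity on $S$ is the stabiliser of $e$ in $\mathbf G_m$;*

*(ii) $X$ has canonical singularities if and only if $e\neq0$.*

*Proof.* Set $A=A_e$. Since $A/z=R$, the ring $A$ is a normal Gorenstein domain with $\omega_A\cong A(-1)$. The sheaf $\mathcal O_X(1)$ is invertible where $z\neq0$. It is invertible along $S$ too, because at each point of $S$ there are non-vanishing elements of $R$ of two consecutive degrees. This proves the first assertion. It also gives $A=\bigoplus H^0(X,kS)$ and $H^1(X,\omega_X)=0$.

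An automorphism of $X$ which is the identity on $S$ lifts to a unique graded automorphism of $A$ inducing the identity of $R$. This lift multiplies $z$ by a scalar, so (i) follows from (3.2).

If $e=0$, then $X$ is birational to $S\times\mathbf P^1$, and it is not canonical by (2.1.1).

Conversely, suppose that $X$ is not canonical, and let $\pi:Y\to X$ be a resolution. By (2.1), the non-zero sheaf $\omega_X/\pi_*\omega_Y$ is supported off the ample divisor $S$, hence on a finite set. Since $H^0(\omega_X)=0$, we get $H^1(X,\pi_*\omega_Y)\neq0$, and so $H^1(Y,\omega_Y)\neq0$. By duality and Hodge symmetry, $Y$ has a non-zero holomorphic $(n-1)$-form.

On the smooth locus of $X$ this form is a section of $\Omega^{n-1}_X\cong T_X(-S)$. By normality it extends to a non-zero derivation $\mathcal O_X\to\mathcal O_X(-S)$. The flow of this vector field fixes $S$ pointwise, so by (i) the stabiliser of $e$ is infinite. All the weights are positive, hence $e=0$. $\square$

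**(3.5) Corollary.** *For $B$ as in (3.1) one has*
$$\mathcal P\times_{\mathcal K}B\cong\big[(\mathbf E\smallsetminus0)/\mathbf G_m\big].$$
*The map $\varphi$ is proper.*

*Proof.* Consider a family of pairs $(X,S)$ over a $B$-scheme, together with a compatible isomorphism $\mathcal O_X(S)|_S\cong L$. By (2.1), the algebra $\bigoplus H^0(X,kS)$ is an extension of $R$. By (3.4), this construction and $\operatorname{Proj}$ are inverse equivalences between such data and nowhere trivial extensions. Forgetting the isomorphism of line bundles amounts to taking the quotient by $\mathbf G_m$. The quotient is closed in a bundle of weighted projective stacks over $B$, hence proper over $B$. $\square$

**(3.6) Notation.** Given $\mathcal V$, we let $\mathbf D\subset\mathbf E$ be the union of the zero section and the preimage of $\mathcal P_{\mathcal V}$, with the reduced structure. It is closed and $\mathbf G_m$-stable. Its fibre over $(S,L)$ is denoted by $\mathbf D_S$.

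## 4 – The dimension of the fibres

### 4.1 – Useful results

**(4.1) Semistable reduction.** Let $X\in\overline{\mathcal V}$. It is the special fibre of a flat projective family $\mathscr X\to\Delta$ over a smooth curve, with all other fibres in $\mathcal V$. By [KKMS], after a finite base change there is a projective birational morphism $\mathscr W\to\mathscr X$, where $\mathscr W$ is smooth and has a reduced special fibre $W$ with simple normal crossings. The construction does not modify the locus where $\mathscr X\to\Delta$ is smooth.

Set $\Omega^p_W=\Omega^p_{\mathscr W/\Delta}(\log W)|_W$. By Steenbrink's theorem [St], the higher direct images of $\Omega^p_{\mathscr W/\Delta}(\log W)$ are locally free and commute with base change. Therefore
$$h^1(W,\Omega_W^{n-1})=h.\tag{4.1.1}$$

### 4.2 – Results and proofs

**(4.2) Lemma.** *Let $X\in\overline{\mathcal V}$, and let $Y\to X$ be a projective resolution which is an isomorphism over a dense open subset $U$. Then the restriction map*
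$$H^1(Y,\Omega_Y^{n-1})\longrightarrow H^1(U,\Omega_U^{n-1})$$
*has rank at most $h$.*

*Proof.* The image does not depend on $Y$. Indeed, two such resolutions are dominated by a third, and both pull-back and trace commute with restriction to $U$. So we may take for $Y$ the strict transform of $X$ in $W$. Let $E=\sum E_i$ be the intersection of $Y$ with the other components of $W$. It is disjoint from $U$.

Let $G\subset H^{n-1,1}(Y)$ be the sum of the images of the Gysin maps from the spaces $H^0(E_i,\Omega_{E_i}^{n-2})$. Each Gysin map is the coboundary of the residue sequence of $\Omega_Y^{n-1}(\log E_i)$. Hence $G$ restricts to zero on $U$.

As $n\geq3$, we have $h^{n,2}(Y)=h^{n-2,0}(Y)=0$ by (2.1). So every class in $H^{n-1,1}(Y)$ is primitive, and the Hodge–Riemann Hermitian form is definite on this space. It follows that
$$H^{n-1,1}(Y)=G\oplus G^\perp.$$
By the projection formula and duality on the $E_i$, the space $G^\perp$ consists of the classes which restrict to zero on every $E_i$. The exact sequence
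$$0\to\Omega_Y^{n-1}(\log E)(-E)\to\Omega_Y^{n-1}\to\bigoplus_i\Omega_{E_i}^{n-1}\to0$$
shows that these classes come from $H^1(\Omega_Y^{n-1}(\log E)(-E))$.

Finally, $\Omega_W^{n-1}$ is locally free on $W$, and restricts to $\Omega_Y^{n-1}(\log E)$ on $Y$. Its subsheaf of sections vanishing on the other components is $\Omega_Y^{n-1}(\log E)(-E)$. Thus restriction to $U$ factors as
$$H^1\big(Y,\Omega_Y^{n-1}(\log E)(-E)\big)\longrightarrow H^1(W,\Omega_W^{n-1})\longrightarrow H^1(U,\Omega_U^{n-1}),$$
and we conclude by (4.1.1). $\square$

**(4.3) Proposition.** *Let $(\mathscr X,\mathscr S)\to T$ be a family of members of $\mathcal P_{\mathcal V}$ over a smooth variety, with $\mathscr S\cong S\times T$ over $T$. Let $(X,S)$ be the fibre over a general point $t$, and set $U=X\smallsetminus(\operatorname{Sing}X\cup\operatorname{Sing}S)$. Then the Kodaira–Spencer map*
$$T_tT\longrightarrow H^1\big(U,T_U(-\log S)\big)$$
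*has rank at most $h$.*

*Proof.* Take a log resolution $\mathscr Y\to\mathscr X$ of the pair which is an isomorphism where $\mathscr X$ and $\mathscr S$ are smooth. Let $\mathscr S'$ be the strict transform of $\mathscr S$. After shrinking $T$, both $\mathscr Y$ and $\mathscr S'$ are smooth over $T$, and their fibres $Y$ and $S'$ over $t$ are resolutions of $X$ and $S$.

Let $\omega$ be a generator of $H^0(\omega_{S'})$. Since $H^1(\omega_Y)=0$, it is the residue of a form $\Omega\in H^0(Y,\omega_Y(S'))$. The bundle $\omega_U(S)$ is trivial and $X\smallsetminus U$ has codimension at least $2$, so $\Omega$ generates $\omega_U(S)$. Contraction with $\Omega$ is therefore an isomorphism
$$T_U(-\log S)\cong\Omega_U^{n-1}(\log S).\tag{4.3.1}$$

Let $\theta\in H^1(Y,T_Y(-\log S'))$ be the Kodaira–Spencer class of a non-zero vector in $T_tT$, and let $\theta'\in H^1(T_{S'})$ be its restriction. The residue of
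$$\theta\lrcorner\,\Omega\in H^1\big(Y,\Omega_Y^{n-1}(\log S')\big)$$
is $\pm\,\theta'\lrcorner\,\omega\in H^1(S',\Omega_{S'}^{n-2})$. We claim that it is zero.

Restrict the family to a smooth curve tangent to the given vector. Up to sign, $\theta'\lrcorner\,\omega$ is then the coboundary of $\omega$ in the sequence
$$0\to\Omega_{S'}^{n-2}\to\Omega^{n-1}_{\mathscr S'}|_{S'}\to\Omega_{S'}^{n-1}\to0.$$
The projection $S\times T\to S$ gives a rational retraction $\mathscr S'\dashrightarrow S'$. As $S'$ is projective, the pull-back of $\omega$ is a regular form on $\mathscr S'$, and it restricts to $\omega$. This proves the claim.

Consequently $\theta\lrcorner\,\Omega$ comes from $H^1(Y,\Omega_Y^{n-1})$. By (4.2), the restrictions to $U$ of all the classes $\theta\lrcorner\,\Omega$ lie in a space of dimension at most $h$. The result follows from (4.3.1). $\square$

**(4.4) Proof of Theorem (1.2).** Properness follows from (3.5), since $\mathcal P_{\mathcal V}$ is closed in $\mathcal P$.

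For the upper bound on the fibres, let $T$ be the smooth locus of a reduced irreducible component of $\mathbf D_S\smallsetminus0$. We must show that $\dim T\leq h+1$. By (4.3), it suffices to show that at a general point $e\in T$ the kernel of the Kodaira–Spencer map has dimension at most $1$.

A vector in this kernel is an extension $A'$ over $\mathbf C[\varepsilon]/\varepsilon^2$ which deforms $A_e$, and induces a trivial deformation $(U',S'')$ of the pair $(U,S\cap U)$. By normality $A_e=\bigoplus H^0(U,kS)$, so by the five lemma $A'=\bigoplus H^0(U',kS'')$. Hence $(A',z)\cong(A_e[\varepsilon],z)$. Modulo $z$ this isomorphism is $1+\varepsilon\partial$, where $\partial$ is a derivation of $R$ of degree $0$, and $\partial$ determines the extension $A'$. By (2.2) there is only a line of such derivations. So all fibres of $\varphi_{\mathcal V}$ have dimension at most $h$.

At a smooth pair $(V,S)$, the Zariski tangent space to the fibre of $\varphi_{\mathcal V}$ is the space of first order deformations of $V$ with $S$ fixed, namely
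$$H^1(V,T_V(-S))=H^1(V,\Omega_V^{n-1}).$$
By generic smoothness, the fibre through a general point of $\mathcal P_{\mathcal V}$ has dimension $h$ at that point. Since $\mathcal P_{\mathcal V}$ is irreducible, semicontinuity shows that every fibre has dimension at least $h$ at each of its points. $\square$

## 5 – Threefolds of Picard rank one

In this section $\mathcal V$ is a family of Fano threefolds of Picard rank one. The map $\varphi_{\mathcal V}:\mathcal P_{\mathcal V}\to\mathcal K_{\mathcal V}$ is dominant by [Be] and proper, hence surjective. The nine families in (1.3) satisfy
$$g\geq h+3.\tag{$\star$}$$

### 5.1 – Useful results

**(5.1) Lemma.** *Let $\mathcal V$ be one of the nine families, and let $(S,L)\in\mathcal K_{\mathcal V}$ be general. Then $\mathbf D_S=\mathbf E_S$ is an affine space of dimension $h+1$, on which $\mathbf G_m$ acts with weight $1$.*

*Proof.* The surface $S\subset\mathbf P^g$ is smooth and projectively normal. A general hyperplane section $C$ has Clifford index greater than $2$ (see [CD, (2.2)] for $r>1$). Hence $H^0(N_C(-k))=0$ for $k\geq2$ [CDS, Lemma 3.6]. Moreover $h^0(N_C(-1))=g+\operatorname{cork}\Phi_C$, where $\Phi_C$ is the Gauss–Wahl map [Wa].

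In the order of the table in (1.3), the coranks are
$$7,\ 5,\ 4,\ 2,\ 7,\ 4,\ 2,\ 2,\ 2.$$
See [CM] for $g=8,9$, [CU] for $g=10$, and [CLM1, Prop. 4.3] for $g=12$. For $r>1$, see [CLM2] or [CD, §3.2 and (4.5)]. In every case the corank is $h+2$.

The exact sequences
$$0\to N_S(-k-1)\to N_S(-k)\to N_C(-k)\to0$$
now give $T^1(R)_{-k}=H^0(N_S(-k))=0$ for $k\geq2$, and
$$\dim T^1(R)_{-1}=h^0(N_S(-1))-g-1\leq h+1.$$
By (3.3), the coordinate ring of $\mathbf E_S$ is generated by at most $h+1$ elements of weight $1$. But $\mathbf D_S\subset\mathbf E_S$ has dimension $h+1$ by (1.2). $\square$

**(5.2) Theorem** ([AD, Prop. 4.10])**.** *Let $Z\to B$ be an equidimensional projective morphism between normal varieties, and $\mathcal O_Z(1)$ a relatively ample line bundle. If the general polarised fibre is $(\mathbf P^h,\mathcal O(1))$, then $Z$ is the projectivisation of a vector bundle on $B$, with tautological bundle $\mathcal O_Z(1)$.*

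For $h=0$ this is Zariski's main theorem. We shall be able to apply it only outside a subset of codimension $2$, and the next lemma deals with that subset.

**(5.3) Lemma.** *Let $B$ be a smooth variety, and $B^\circ$ an open subset whose complement has codimension at least $2$. Let $\mathbf V$ be a vector bundle of rank $m$ on $B^\circ$. Suppose that there are $m$ regular functions on $\mathbf V$, homogeneous of the same degree $d\geq1$ on the fibres, with no common zero off the zero section. Then $\mathbf V$ extends to a vector bundle on $B$.*

*Proof.* We must show that the reflexive extension of $\mathbf V$ is locally free. This is an étale local question on $B$, so we may assume that $\det\mathbf V$ is trivial.

Let $\mathcal N$ be the affine variety of $m$-tuples of forms of degree $d$ in $m$ variables with non-zero resultant. The group $G=\mathrm{SL}_m$ acts on it by change of variables. The stabiliser of a tuple preserves each fibre of the corresponding finite map $\mathbf A^m\to\mathbf A^m$, so it is finite. All orbits thus have the same dimension, and are closed.

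The given functions define an equivariant map from the $G$-torsor $F$ of unimodular frames of $\mathbf V$ to $\mathcal N$. The induced map from $B^\circ$ to the affine variety $\mathcal N/\!/G$ extends to $B$. By Luna's slice theorem [Lu], étale locally over $\mathcal N/\!/G$ one has $\mathcal N=G\times^\Gamma Z$ with $\Gamma$ finite.

So, étale locally on $B$, there is an equivariant map $F\to G/\Gamma$. In other words, $F$ is induced by a $\Gamma$-torsor on $B^\circ$. This torsor extends to $B$ by purity of the branch locus, and hence so does $\mathbf V$. $\square$

### 5.2 – Split ribbons

**(5.4) Lemma.** *Let $(X,S)\in\mathcal P$ have split ribbon. Then the orbit of $S$ in $|-K_X|$ under $\operatorname{Aut}(X)$ has dimension at most $2$.*

*Proof.* Let $A$ be the corresponding extension, and denote by $a\mapsto\bar a$ the map $A\to R$. Taking the coefficient of $z$ in $A/z^2=R\oplus Rz$ defines a derivation $\nu:A\to R$ of degree $-1$, with $\nu(z)=1$.

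Let $\xi$ be a derivation of $A$ of degree $0$, and write
$$\xi(z)=s+\lambda z,\qquad s\in A_1,\quad\nu(s)=0,\quad\lambda\in\mathbf C.$$
The elements $\bar s\in R_1$ so obtained form the tangent space to the orbit. The derivation $a\mapsto\overline{\xi(a)}-\bar s\,\nu(a)$ kills $z$, so it induces a derivation of $R$ of degree $0$. By (2.2) we can make it zero by subtracting from $\xi$ a multiple of the Euler derivation. This does not change $s$.

Let $\mathfrak g$ be the vector space of derivations normalised in this way. For $\xi\in\mathfrak g$ we have $\overline{\xi(s)}=\bar s\,\nu(s)=0$, hence $\xi(s)=cz$ with $c\in\mathbf C$. Here $\lambda$ is a linear form on $\mathfrak g$, and $c$ is a quadratic form.

Suppose that the orbit has dimension at least $3$. Then $\xi\mapsto s$ is injective on some $3$-dimensional subspace of $\mathfrak g$, and on it $\lambda$ and $c$ have a non-trivial common zero. We obtain $\xi$ with
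$$\xi(z)=s\neq0,\qquad\xi(s)=0.$$
The nilpotent part of $\xi$ satisfies the same equations. It defines an action of $\mathbf G_a$ on $X\smallsetminus\{s=0\}$ which translates the function $z/s$. This open set is therefore isomorphic to $(S\smallsetminus\{s=0\})\times\mathbf A^1$, contradicting (2.1.1). $\square$

**(5.5) Corollary.** *Let $\Sigma\subset\mathcal P_{\mathcal V}$ be the locus of pairs $(X,S)$ such that some non-trivial automorphism of $X$ is the identity on $S$. Then $\Sigma$ is closed, of codimension at least $g-1$.*

*Proof.* By (3.4)(i), the locus $\Sigma$ corresponds to the points of $\mathbf D\smallsetminus0$ with non-trivial stabiliser. It is thus closed. At such a point the stabiliser is finite, and the ribbon is split since $e_1$ has weight $1$.

Fix $X$. The linear algebraic group $\operatorname{Aut}(X)$ has countably many conjugacy classes of elements of finite order. Each non-trivial element fixes pointwise only finitely many prime divisors. So the fibre of $\Sigma$ over $X$ is a countable union of orbits, and it has dimension at most $2$ by (5.4). The fibres of $\mathcal P_{\mathcal V}\to\overline{\mathcal V}$ are open in $|-K_X|=\mathbf P^{g+1}$, whence the result. $\square$

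### 5.3 – Results and proofs

**(5.6) Proposition.** *Let $\mathcal V$ be one of the nine families. Let $B$ be as in (3.1), connected and étale over $\mathcal K_{\mathcal V}$. Then the ribbon map $e\mapsto e_1$ is an isomorphism from $\mathbf D$ onto a subbundle of rank $h+1$ of $N_1$.*

*Proof.* Every component of $\mathbf D$ dominates $B$, since $\mathbf D\smallsetminus0$ is smooth over $\mathcal P_{\mathcal V}$ and $\varphi_{\mathcal V}$ is surjective. By (5.1), $\mathbf D$ is then irreducible.

Let $\widetilde{\mathbf D}=\operatorname{Spec}Q$ be its normalisation. The algebra $Q$ is non-negatively graded, with $Q_0=O$. All the fibres of $\widetilde{\mathbf D}\to B$ have dimension $h+1$ by (1.2). The general one is a vector space with its standard grading, by (5.1).

*Step 1: $\widetilde{\mathbf D}$ is a vector bundle in codimension $1$.* By (5.5) and $(\star)$, the locus $\Sigma$ has codimension at least $h+2$. As $\varphi_{\mathcal V}$ is proper of relative dimension $h$, the image of $\Sigma$ is closed of codimension at least $2$. Let $B^\circ\subset B$ be the preimage of its complement.

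Over $B^\circ$, the group $\mathbf G_m$ acts freely off the zero section of $\widetilde{\mathbf D}$. Hence the sheaf $\mathcal O(1)$ on $\operatorname{Proj}Q$ is a relatively ample line bundle there, and $\operatorname{Proj}Q$ is a projective bundle over $B^\circ$ by (5.2). Being normal, $Q$ is the section ring of $\mathcal O(1)$. Thus $Q=\operatorname{Sym}Q_1$ over $B^\circ$, with $Q_1$ locally free of rank $h+1$.

*Step 2: $\widetilde{\mathbf D}$ is a vector bundle.* Let $b\in B$. The fibre of $Q$ at $b$ has dimension $h+1$, so it has a system of $h+1$ homogeneous parameters of the same degree. Lift them to $Q$. Over a neighbourhood of $b$, the lifts have no common zero off the zero section. By (5.3), the bundle $Q_1|_{B^\circ}$ extends to a vector bundle on $B$.

The preimage of $B\smallsetminus B^\circ$ has codimension at least $2$ in the normal variety $\widetilde{\mathbf D}$. So $Q$ is the direct image of its restriction to $B^\circ$. It follows that $Q_1$ is locally free and $Q=\operatorname{Sym}Q_1$ over all of $B$.

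*Step 3: no ribbon is split.* By Step 2, the normalisation $\widetilde{\mathcal P}$ of $\mathcal P_{\mathcal V}$ is smooth of relative dimension $h$ over $\mathcal K_{\mathcal V}$. Let $(X,S)\in\mathcal P_{\mathcal V}$, and let $T\subset|-K_X|$ be the open set of members with canonical singularities. Normalisation commutes with the smooth base change $\mathcal P_{\mathcal V}\to\overline{\mathcal V}$, of which $T$ is a fibre. Therefore the map $T\to\mathcal P_{\mathcal V}$ lifts to $\widetilde{\mathcal P}$.

Suppose that the ribbon of $(X,S)$ is split. A tangent vector to $T$ at $S$ is represented by some $s\in A_1$, and gives the first order deformation of $(S,L)$ with ring $A[\varepsilon]/(z-\varepsilon s)$. In this ring $z^2=0$, so it equals
$$(R[z]/z^2)[\varepsilon]\big/(z-\varepsilon s)\cong R[\varepsilon].$$
Thus $T\to\mathcal K_{\mathcal V}$ has zero differential at $S$.

The differential of $T\to\widetilde{\mathcal P}$ at $S$ then has rank at most $h$. Its kernel has dimension at least $g+1-h$, which exceeds $2$ by $(\star)$. A vector in this kernel gives a trivial first order deformation of the pair $(X,S)$, so it is tangent to the orbit of $S$ under $\operatorname{Aut}(X)$. This contradicts (5.4).

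*Step 4: conclusion.* The map $e_1:\widetilde{\mathbf D}\to N_1$ has weight $1$, so it is a morphism of vector bundles. By Step 3 it is injective on every fibre, hence a closed immersion. It factors through $\mathbf D$, so the normalisation $\widetilde{\mathbf D}\to\mathbf D$ is an isomorphism. $\square$

**(5.7) Proof of Theorem (1.3) and Corollary (1.4).** For the nine families, $\varphi_{\mathcal V}$ is a $\mathbf P^h$-bundle by (5.6) and (3.5). In particular $\mathcal P_{\mathcal V}$ is smooth. Every Gorenstein canonical Fano threefold has an anticanonical divisor with ADE singularities [Re, Am]. So the smooth map $\mathcal P_{\mathcal V}\to\overline{\mathcal V}$ is surjective, and $\overline{\mathcal V}$ is smooth.

It remains to exclude the other eight families. Seven of them contain a smooth member which is a cyclic cover totally ramified along a smooth anticanonical divisor:

- for $r=1$ and $g=2,3,5$, take diagonal equations;
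- for $r=1$ and $g=4$, take $q(x)+z^2=c(x)=0$, with $q$ a general quadric and $c$ a general cubic in five variables;
- for $r=1$ and $g=6$, take a double cover of the quintic del Pezzo threefold branched along a quadric section;
- for $r=2$ and $g=5$, take $w^2=y^3+f_6(x)$ in $\mathbf P(1^3,2,3)$, with the divisor $y=0$;
- for $r=2$ and $g=9$, take any smooth quartic double solid.

In these cases $\Sigma$ is not empty, so $\varphi_{\mathcal V}$ is not representable.

The last family is that of prime Fano threefolds of genus $7$. Kaloghiros and Petracci [KP, Thm. 3.1] found a Gorenstein canonical toric Fano threefold whose Kuranishi space has two distinct components giving smoothings in this family. So $\overline{\mathcal V}$ is singular, hence $\mathcal P_{\mathcal V}$ is singular, and $\varphi_{\mathcal V}$ is not smooth. $\square$

**(5.8) Remark.** The restriction to $\overline{\mathcal V}$ is essential in (1.2). For example, the blow-up of $\mathbf P^3$ along a smooth complete intersection curve of type $(2,3)$ is a Fano threefold of degree $22$ with $h^{2,1}=4$. Its general anticanonical surface therefore lies on a $4$-dimensional family of Fano threefolds of degree $22$. By (1.3), the same surface lies on exactly one degeneration of $V_{22}$.

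## 6 – Mukai models

**(6.1)** Let $g=8,9,10$, and let $\mathcal V$ be the family of prime Fano threefolds of genus $g$. The Mukai variety $M_g$ is respectively $\mathbf G(2,6)$, $\mathrm{LG}(3,6)$, and the adjoint variety of $G_2$. It has dimension $h+3$. Its smooth threefold linear sections belong to $\mathcal V$, and the general member of $\mathcal K_{\mathcal V}$ is a linear section of it [Mu].

A *model* of $(S,L)\in\mathcal K_{\mathcal V}$ is a polarised variety $(M,H)$ containing $S$, with $H|_S\cong L$, such that:

(a) $M$ has Gorenstein canonical singularities, $-K_M\sim(h+1)H$, and $(M,H)$ is a flat limit of $(M_g,\mathcal O(1))$;

(b) $S$ is the zero scheme of $h+1$ sections $z_0,\dots,z_h$ of $H$;

(c) no threefold cut out by $h$ independent linear combinations of the $z_i$ is the cone $\operatorname{Proj}R[z]$ over $S$.

The line bundle $H$ is ample, but need not be very ample.

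**(6.2) Theorem.** *Every polarised $K3$ surface with ADE singularities and primitive polarisation of genus $8$, $9$ or $10$ has a model. It is unique up to an isomorphism inducing the identity on the surface.*

*Proof.* Take $B$ as in (5.6), small enough for the vector bundle $\mathbf D$ to have linear coordinates $v_0,\dots,v_h$. The group $\mathbf G_m$ acts on the universal extension (3.2.1) over $\mathbf D$, with opposite weights on the $v_i$ and on $z$. Set $z_i=v_iz$. Since $e_{k,j}$ is a form of degree $k$ in the $v_i$, the ring of invariants is
$$\mathcal A=P[z_0,\dots,z_h]\Big/\Big(f_j-\sum_ke_{k,j}(z_0,\dots,z_h)\Big)_j.$$
As a graded module over $O[z_0,\dots,z_h]$ it is isomorphic to $R[z_0,\dots,z_h]$. So $\operatorname{Proj}\mathcal A$ is flat over $B$.

Let $M_S$ be its fibre over $(S,L)$. As in (3.4), $M_S$ is normal and Gorenstein, $H=\mathcal O(1)$ is invertible, and $-K_{M_S}\sim(h+1)H$. Condition (b) is clear. The threefolds in (c) are the $\operatorname{Proj}A_e$ with $e\in\mathbf D_S\smallsetminus0$, so (c) holds. These threefolds cover $M_S$ and have rational singularities. By (2.1), $M_S$ has canonical singularities.

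We now prove that any model $(M,H)$ of $(S,L)$ is isomorphic to $M_S$. Its section ring $A'$ is Cohen–Macaulay by Kawamata–Viehweg vanishing. Hence the $z_i$ form a regular sequence, and $A'/(z_0,\dots,z_h)=R$. The substitution $z_i=v_iz$ gives an extension
$$A'\otimes_{\mathbf C[z_0,\dots,z_h]}\mathbf C[v_0,\dots,v_h,z]$$
of $R$ over $\mathbf C[v_0,\dots,v_h]$, whose ring of $\mathbf G_m$-invariants is $A'$. It is classified by an equivariant map $\rho:\mathbf A^{h+1}\to\mathbf E_S$. By (c) we have $\rho^{-1}(0)=\{0\}$.

Since $H^1(M,H)=0$, the sections of $H$ lift to a smoothing of $M$ as in (a). For general lifts, the resulting threefold sections of $M_g$ are smooth. So each threefold in (c) belongs to $\overline{\mathcal V}$, and $\rho$ takes values in $\mathbf D_S$. By (5.6), $\mathbf D_S$ is a vector space of dimension $h+1$. The map $\rho$ is linear by equivariance and has trivial kernel, so it is an isomorphism onto $\mathbf D_S$. Taking invariants, we obtain $M\cong M_S$. This proves uniqueness.

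It remains to see that each $M_S$ is a limit of $M_g$. A general $S$ is a linear section of $M_g$. By [CD, (4.10)], no linear section of $M_g$ is the cone over a smooth curve section, so none is the cone over $S$. Thus $M_g$ is a model of the general $S$, and by the above it is the general fibre of $\operatorname{Proj}\mathcal A\to B$. Every fibre therefore satisfies (a). $\square$

**(6.3) Problem.** In genus $7$ the stack $\mathcal P_{\mathcal V}$ is not normal, by (5.7). Is its normalisation a $\mathbf P^7$-bundle over $\mathcal K_{\mathcal V}$? Our argument does not decide this, because $(\star)$ fails.
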